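\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\EE}{\mathrm{E}}

\begin{document}

\title{Sharp Quantitative Security Of A Partly Known Key Against Quantum Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An attacker holds a quantum probe correlated with a key, learns $s$ bits of the key, and then
estimates the other $m$ bits. We determine what a mutual information guarantee on the key says
about her success probability $p$. The least accessible information compatible with $p$ is
$2^{-s}$ times the binary relative entropy between $p$ and $2^{-m}$, up to a factor
$1+O(2^{-m/2})$ that is uniform in $s$ and $p$. For $p=1$ it is $m2^{-s}[1+O(2^{-m})]$. When
each measurement outcome is required to leave the key close to uniform in statistical distance,
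the least distance compatible with $p=1$ is $2^{-s/2}[1+O(2^{-m/4})]$. Earlier locking results
gave the orders of magnitude for $p=1$ with unspecified constants, or the leading constant for
fixed $s$ with an additive error that does not vanish. Our results rest on a new uncertainty
relation: there are $t$ projective measurements whose infidelities to the uniform distribution
add up to at most $1+\eta$ in every state, for any $t$ and any $\eta>0$. In particular, for an
$n$-bit key with information per bit at most $2^{-l}$ and $2\le l\le n/2$, the least number of
known bits that can expose the entire key is exactly $l$.
\end{abstract}
\maketitle

\section*{I. Introduction And Summary}

A single-number criterion on a generated key $K$ is useful to the extent that it limits the
probability with which an attacker (Eve) can estimate $K$. Yuen [1] examined this question for
Eve's mutual information $I_E$, for the statistical distance $\delta_E$ between her distribution
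on $K$ and the uniform one, and for the trace distance $d$. His test of composition security is
\textit{partial key leakage} (PKL). Eve learns part of $K$, for example through a known-plaintext
attack on a one-time pad, and tries to infer the rest. Let $f$ be the fraction of an $n$-bit key
that she can then obtain with certainty. Without quantum memory, he found $f\sim\epsilon$ under
$I_E/n\le\epsilon$ and $f=0$ under a small $\delta_E$. With quantum memory, he recorded the leak
due to K\"onig, Renner, Bariska and Maurer [2], about $10\%$ for $\epsilon=2^{-10}$. He left the
worst case under $I_E$ undetermined and the case of $\delta_E$ open. In this paper we determine
both.

Write $K=(J,X)$, where $J$ consists of the $s$ bits that Eve learns and $X$ of the other $m$ bits.
Consider first the case where $J$ and the probe together determine $X$. This is the setting of
\textit{information locking}. DiVincenzo, Horodecki, Leung, Smolin and Terhal [3] observed that
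Eve can guess $J$, so that
\begin{equation}\label{guess}
I_E\ge m\,2^{-s},
\end{equation}
and they attained equality for $s=1$. Anticommuting observables attain it for $m=1$ [4]. Equality
in general would follow from what Wehner and Winter [5] call a maximally strong entropic
uncertainty relation. After the random constructions of [6,7], the following are the best results
known to us.
\begin{enumerate}
\item[(a)] Fawzi, Hayden and Sen [8] obtained $\delta_E\le\epsilon$ with
$s=2\log(1/\epsilon)+O(\log\log(1/\epsilon))$, using measurements with an ancilla.
\item[(b)] Adamczak [9] proved a fidelity uncertainty relation that gives $\delta_E\le C2^{-s/2}$,
and showed that this order is optimal for such measurements. His relation also yields
$I_E\le Cm2^{-s}$ when combined with the known inequality (\ref{lsi}) below. The constants are
unspecified.
\item[(c)] Adamczak, Lata{\l}a, Pucha{\l}a and \.Zyczkowski [10] showed that random bases give
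$I_E\le m2^{-s}+O(1)$. Adamczak, Bednorz, Bednorz and Godlewski [11] have just identified the
additive term in the underlying uncertainty relation. For fixed $s$ and $m\to\infty$ it tends to
$(1-2^{-s})(1-\gamma)\log e\approx0.61(1-2^{-s})$ bits, where $\gamma$ is Euler's constant.
\end{enumerate}
Thus the error in (b) is of the same order as the main term, and the error in (c) dominates the
main term once $2^s\gg m$.

We remove both losses, and we treat every success probability. Let $p_1$ be Eve's maximum
probability of identifying $X$ once she knows $J$. Put
\begin{equation}\label{Phi}
\Phi(p)=p\log\frac{p}{2^{-m}}+(1-p)\log\frac{1-p}{1-2^{-m}},
\end{equation}
with logarithms to base two. Let $\delta_E^*$ be the largest statistical distance over Eve's
individual measurement outcomes. The following hold, with the infima taken over all keys and
probes and with all error terms uniform in $s$ and $p$.
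\begin{enumerate}
\item[(i)] For mutual information,
\begin{equation}\label{mainI}
\inf_{p_1=p}I_E=2^{-s}\Phi(p)\,[1+O(2^{-m/2})],\qquad
\inf_{p_1=1}I_E=m2^{-s}\,[1+O(2^{-m})].
\end{equation}
\item[(ii)] For statistical distance,
\begin{equation}\label{maind}
\inf_{p_1=1}\delta_E^*=2^{-s/2}\,[1+O(2^{-m/4})].
\end{equation}
For the averaged distance $\delta_E$ and general $p$ we obtain the answer to within a factor
$2/(1-2^{-m})$.
\item[(iii)] The upper bounds are met to within a factor $1+\eta$ by uniformly distributed keys
with probes of $m+O(s+\log(2/\eta))$ qubits. They hold for every outcome and not merely on
average.
\end{enumerate}
The new ingredients are the uncertainty relation of Theorem 1, the comparison of relative entropy
with fidelity in Lemma 2, and the eigenvalue lower bound of Lemma 3. The lower bound in
(\ref{mainI}) is the guessing argument of [3] combined with Fano's inequality.

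Section II proves the uncertainty relation and builds the keys. Section III derives
(\ref{mainI}) and (\ref{maind}) and contrasts them with the criterion $d$. Section IV gives the
resulting thresholds on the number of known bits. Section V states what remains open.

\section*{II. A Sharp Uncertainty Relation}

\subsection*{IIA. Security Criteria With Quantum Memory}

Let $s\ge0$ and $m\ge1$, and put $n=s+m$, $t=2^s$, $M=2^m$ and $N=tM$. A key together with a
finite-dimensional probe is described by operators $\sigma_k\ge0$, $k=(j,x)$. Here $\Tr\sigma_k$
is the probability of $K=k$, and $\rho=\sum_k\sigma_k$ is the state of the probe. We restrict the
probe space to the support of $\rho$. A measurement $\{\Gamma_y\}$ gives outcome $y$ with
probability $p(y)=\Tr\Gamma_y\rho$. It leaves Eve with the conditional probability distribution
(CPD) $p(k|y)=\Tr(\Gamma_y\sigma_k)/p(y)$.

Let $U$ and $U_M$ be the uniform distributions on $N$ and $M$ points, $D(\cdot\|\cdot)$ the
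relative entropy, and $\delta(P,P')=\frac12\|P-P'\|_1$. The criteria are
\begin{equation}\label{crit}
I_E=\sup_\Gamma\sum_yp(y)\,D\big(p(K|y)\|U\big),\qquad
\delta_E=\sup_\Gamma\sum_yp(y)\,\delta\big(p(K|y),U\big).
\end{equation}
For a uniform key, $I_E$ is the accessible information. Replacing the average over $y$ by a
maximum over outcomes of positive probability defines $I_E^*\ge I_E$ and $\delta_E^*\ge\delta_E$.

In (\ref{crit}) Eve measures without knowing $J$. With quantum memory she may wait and choose a
measurement $\{R_{j,x}\}_x$ that depends on $J=j$, so that
\begin{equation}
p_1=\max_R\sum_{j,x}\Tr R_{j,x}\sigma_{j,x}\ \ge\ \frac1M .
\end{equation}

For a function $g$ on $M$ points write $\av g=M^{-1}\sum_xg(x)$. The squared fidelity between a
distribution $P$ and $U_M$ is $F(P)=\av{\sqrt{MP}}^2$.

\subsection*{IIB. Free Measurements}

The following statement does not require $t$ or $M$ to be a power of two.

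\medskip\noindent\textbf{Theorem 1:}
\textit{There is an absolute constant $C_0$ with the following property. Let $t\ge1$, $M\ge2$ and
$0<\eta\le1$, and let $r\ge(2t/\eta)^{C_0}$ be an integer. Then there are $t$ projective
measurements $\{Q_{j,x}\}_{x=1}^M$ on $\mathbb C^{Mr}$, with every $Q_{j,x}$ of rank $r$, such that
for every state $\omega$ the distributions $P_j(x)=\Tr\omega Q_{j,x}$ satisfy}
\begin{equation}\label{ur}
\sum_{j=1}^t\big[1-F(P_j)\big]\le1+\eta .
\end{equation}

No projective measurements can have a bound below $1-1/M$ in (\ref{ur}), since an eigenstate of
one of them already contributes that amount. The relation in [9] has an unspecified constant on
the right side, with a smaller ancilla of dimension $O(t)$.

We first prove an operator form of (\ref{ur}) for freely independent measurements. Free limits of
random matrices have been used for output entropies in [12], for fine-grained uncertainty in
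[13], and for incompatibility in [14]. Sorting reduced words by their first letter, as we do
below, is a classical device for norm estimates in free groups and free products [15,16].

Let $\varphi$ be the normalized trace on $\nu\times\nu$ matrices. Let $v_1,\dots,v_t$ be free Haar
unitaries that are free from these matrices. All of them lie in a $C^*$-algebra with a faithful
trace, also written $\varphi$; see [16].

\medskip\noindent\textbf{Lemma 1:}
\textit{If $w_1,\dots,w_t$ are positive definite matrices with $\varphi(w_j^{-1})\le1$, then
$\sum_jv_j^*w_jv_j\ge t-1$.}

\medskip
To prove this, note that the algebras $\mathcal A_j=v_j^*M_\nu(\mathbb C)v_j$ are free. Indeed,
$v_iv_j^*$ has trace zero for $i\ne j$, so an alternating product of centered elements of the
$\mathcal A_j$ has trace zero. The algebra they generate therefore acts faithfully on
\[
\mathbb C\Omega\ \oplus\ \bigoplus_{l\ge1}\ \bigoplus_{j_1\ne j_2\ne\dots\ne j_l}
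\mathcal A_{j_1}^\circ\otimes\dots\otimes\mathcal A_{j_l}^\circ ,
\]
where $\mathcal A_j^\circ$ is the trace-zero part of $\mathcal A_j$ and consecutive indices differ.

Let $\Pi_j$ project onto the summands with $j_1=j$. These projections are mutually orthogonal, so
$\sum_j\Pi_j\le1$. If $\Pi_j\zeta=0$ and $a\in\mathcal A_j$, then
$a\zeta=\varphi(a)\zeta+(a-\varphi(a))\otimes\zeta$, and the second term is in the range of
$\Pi_j$. Hence $\langle\zeta|a|\zeta\rangle=\varphi(a)\|\zeta\|^2$.

Now take any vector $\psi$, and put $\zeta=(1-\Pi_j)\psi$ and $a=v_j^*w_jv_j$. By the
Cauchy--Schwarz inequality,
\[
\|\zeta\|^4=|\langle\zeta|\psi\rangle|^2
\le\langle\zeta|a^{-1}|\zeta\rangle\,\langle\psi|a|\psi\rangle
\le\|\zeta\|^2\,\langle\psi|a|\psi\rangle .
\]
Thus $v_j^*w_jv_j\ge1-\Pi_j$, and summing over $j$ proves the lemma. \hfill$\square$

\subsection*{IIC. Finite Probes}

We pass to finite dimension with two published results. Let $V_1,\dots,V_t$ be independent Haar
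unitaries on $\mathbb C^\nu$. Let $w_j$ be fixed Hermitian matrices of norm at most $L$, where
$L\ge1$, and put $W=\sum_jV_j^*w_jV_j$.

The first result is Parraud's expansion [17, Theorem 1.1]. We apply it with $k=1$ to the
self-adjoint polynomial $\sum_jV_j^*\frac12(w_j+w_j^*)V_j$, which has $2t$ monomials of degree
three. If the support of a smooth function $h$ is disjoint from the spectrum of
$\sum_jv_j^*w_jv_j$, the coefficients of the expansion vanish and the theorem gives
\begin{equation}\label{parraud}
\big|\EE\,\Tr h(W)\big|\le\nu^{-3}\,\|h\|_{C^{11}}\,(C_1tL^4)^{10}.
\end{equation}
Here $C_1$ is an absolute constant, and $\|h\|_{C^{11}}$ is the sum of the supremum norms of $h$
and its first eleven derivatives.

The second result is concentration on products of unitary groups [18]. A function that is
$\Lambda$-Lipschitz for the $\ell_2$ sum of Hilbert--Schmidt distances deviates from its mean by
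$\epsilon$ or more with probability at most $2\exp(-c\nu\epsilon^2/\Lambda^2)$, where $c>0$ is an
absolute constant.

We now prove Theorem 1. The case $t=1$ is trivial, so let $t\ge2$. Set
\[
\nu=Mr,\qquad\epsilon=\frac{\eta}{7t},\qquad L=\frac3\epsilon,\qquad
Q_{j,x}=V_j^*\big(|x\rangle\langle x|\otimes1_r\big)V_j .
\]
Call $(w_1,\dots,w_t)$ a \textit{test} if each $w_j$ is a function on $M$ points, with values in
$\epsilon\mathbb Z\cap(0,L]$ and with $\av{1/w_j}\le1$. There are at most $(L/\epsilon)^{tM}$
tests. We identify $w_j$ with the matrix $\sum_xw_j(x)|x\rangle\langle x|\otimes1_r$.

Fix a test, and let $\mu\ge0$ be the least eigenvalue of $W=\sum_{j,x}w_j(x)Q_{j,x}$. Choose a
smooth $h\ge0$ that equals $1$ on $[0,t-1-\epsilon]$, is supported in $[-1,t-1-\epsilon/2]$, and
has $\|h\|_{C^{11}}=O(\epsilon^{-11})$. By Lemma 1, (\ref{parraud}) applies to $h$. For $C_0$ large
enough it gives
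\[
\Pr[\mu\le t-1-\epsilon]\le\EE\,\Tr h(W)<\tfrac14 .
\]
The function $\mu$ is $2L\sqrt t$-Lipschitz. Hence, again for $C_0$ large enough,
\begin{equation}\label{conc}
\Pr\big[\,|\mu-\EE\mu|\ge\epsilon\,\big]\le2\exp\Big(-\frac{cMr\epsilon^2}{4tL^2}\Big)
<\frac14\Big(\frac\epsilon L\Big)^{tM}.
\end{equation}
Both sides of the last inequality have exponents proportional to $M$, so the required $r$ does
not depend on $M$.

With positive probability neither of these two events occurs, and therefore
$\EE\mu>t-1-2\epsilon$. By (\ref{conc}) and a union bound, there is a choice of the $V_j$ for which
\begin{equation}\label{alltests}
\sum_{j,x}w_j(x)Q_{j,x}\ge t-1-3\epsilon\qquad\text{for every test.}
\end{equation}

It remains to express the fidelity through tests, which we do by a regularized form of Alberti's
variational formula [19]. Given a state $\omega$, put
\[
z_j=MP_j,\qquad b_j=\Big\langle\sqrt{z_j+\epsilon^2}\Big\rangle,\qquad
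\tilde w_j=\frac{b_j}{\sqrt{z_j+\epsilon^2}} .
\]
Then $\av{1/\tilde w_j}=1$. Also $b_j\le\sqrt{F(P_j)}+\epsilon$ and $b_j\le\sqrt2$, so
$\tilde w_j\le\sqrt2/\epsilon$. Rounding each $\tilde w_j(x)$ up to a multiple of $\epsilon$
therefore produces a test, and
\[
\sum_xP_j(x)w_j(x)\le\av{z_j\tilde w_j}+\epsilon\le b_j^2+\epsilon\le F(P_j)+4\epsilon .
\]
Taking the expectation of (\ref{alltests}) in $\omega$ gives
$\sum_jF(P_j)\ge t-1-7t\epsilon$, which is (\ref{ur}). \hfill$\square$

\subsection*{IID. The Keys}

Take the measurements of Theorem 1, with $r$ the least admissible power of two. The probe then
has $m+O(s+\log(2/\eta))$ qubits. Given $p\in[1/M,1]$, define $\theta\in[0,1]$ by
$p=\theta+(1-\theta)/M$, and set
\begin{equation}\label{keys}
\sigma_{j,x}=\frac1N\Big[\theta\,\frac{Q_{j,x}}r+(1-\theta)\frac1{Mr}\Big].
\end{equation}
For $\theta=1$ this is the encoding of [8]. The key is uniform and $\rho=1/(Mr)$. Measuring
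$\{Q_{j,x}\}_x$ identifies $X$ with probability $p$. No measurement does better, because
$\sigma_{j,x}\le p/(Nr)$. Hence $p_1=p$.

If Eve measures without knowing $J$, then $\omega=\Gamma_y/\Tr\Gamma_y$ is a state, and her CPD is
\begin{equation}\label{cpd}
p(j,x|y)=\frac1t\Big[\theta P_j(x)+\frac{1-\theta}M\Big].
\end{equation}
Theorem 1 thus constrains each of her outcomes separately.

\section*{III. Composition Security Against Partial Key Leakage}

\subsection*{IIIA. Composition Security Under $I_E$}

Define
\[
\kappa_M=\frac{(\sqrt M+1)^2}{M-\sqrt M}=1+O(M^{-1/2}),\qquad
c_M=\frac{M\log(M-1)}{M-2}<m+\frac{2m}{M-2}\quad(m\ge2).
\]

\medskip\noindent\textbf{Theorem 2:}
\textit{Every key satisfies
\begin{equation}\label{Ilow}
I_E\ge2^{-s}\,\Phi(p_1).
\end{equation}
For every $p\in[2^{-m},1]$ and $0<\eta\le1$, the key (\ref{keys}) has $p_1=p$ and
\begin{equation}\label{Iup}
I_E^*\le(1+\eta)\,\kappa_M\,2^{-s}\,\Phi(p).
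\end{equation}
For $p=1$ and $m\ge2$ it has}
\begin{equation}\label{Iup1}
I_E^*\le(1+\eta)\,c_M\,2^{-s}.
\end{equation}

Letting $\eta\to0$ gives (\ref{mainI}). The case $s=0$ corresponds to the raw security leak in
Theorem 1 of [1].

To prove (\ref{Ilow}), let $\pi_j=\Pr[J=j]$. Let $a_j$ be the success probability, given $J=j$, of
an optimal measurement $\{R_{j,x}\}_x$. Suppose Eve applies this measurement whatever the value of
$J$, and obtains $Y$. The chain rule and Fano's inequality give
\[
I_E\ge n-H(K|Y)\ge m-H(X|J,Y)\ge\pi_j\big[m-H(X|Y,J=j)\big]\ge\pi_j\Phi(a_j).
\]
Summing over $j$ and using the convexity of $\Phi$ yields $tI_E\ge\Phi(p_1)$.

For the upper bounds, (\ref{cpd}) gives
\begin{equation}\label{split}
D\big(p(K|y)\|U\big)=\frac1t\sum_jD\big(\theta P_j+(1-\theta)U_M\,\|\,U_M\big).
\end{equation}
The sharp logarithmic Sobolev inequality of Diaconis and Saloff-Coste [20, Theorem A.1] states
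that $\av{g^2\log g^2}\le c_M(1-\av g^2)$ whenever $\av{g^2}=1$. With $g=\sqrt{MP}$ it reads
\begin{equation}\label{lsi}
D(P\|U_M)\le c_M\,[1-F(P)].
\end{equation}
Equations (\ref{split}), (\ref{lsi}) and (\ref{ur}) prove (\ref{Iup1}). In the same way,
(\ref{Iup}) follows from (\ref{split}), (\ref{ur}) and the next lemma. The lemma says that, at
every noise level, a point mass nearly maximizes the ratio of relative entropy to infidelity.

\medskip\noindent\textbf{Lemma 2:}
\textit{For every distribution $P$ on $M$ points and every $\theta\in[0,1]$,}
\[
D\big(\theta P+(1-\theta)U_M\,\|\,U_M\big)\le
\kappa_M\,\Phi\Big(\theta+\frac{1-\theta}M\Big)\,[1-F(P)].
\]

For the proof, write $z=MP$ and $F=F(P)$. For $0<\tau<1$ put $w=1-\tau+\tau z$, so that
$\av z=\av w=1$. Taylor's formula in $\theta$ gives
\begin{equation}\label{taylor}
D\big(\theta P+(1-\theta)U_M\,\|\,U_M\big)=\log e\int_0^\theta(\theta-\tau)\,\chi_\tau\,d\tau,
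\qquad\chi_\tau=\Big\langle\frac{(z-1)^2}{w}\Big\rangle .
\end{equation}
When $P$ is a point mass, the left side is $\Phi(\theta+(1-\theta)/M)$ and $\chi_\tau$ equals
\[
\chi_\tau^0=\frac{M-1}{(1-\tau)\,[1+\tau(M-1)]}.
\]
It therefore suffices to show that $\chi_\tau\le\kappa_M\chi_\tau^0(1-F)$ for every $\tau$.

Suppose first that $\tau\ge1/(\sqrt M+1)$. We have $z/w=1+(1-\tau)(z-1)/w$ and
$\av{(z-1)/w}=-\tau\chi_\tau$. Hence $\tau(1-\tau)\chi_\tau=1-\av{z/w}$. By the Cauchy--Schwarz
inequality, $F=\av{\sqrt z}^2\le\av{z/w}\av w=\av{z/w}$. It follows that
\[
\chi_\tau\le\frac{1-F}{\tau(1-\tau)}
=\Big[1+\frac1{\tau(M-1)}\Big]\chi_\tau^0(1-F)
\le\frac{\sqrt M}{\sqrt M-1}\,\chi_\tau^0(1-F),
\]
and the last factor $\sqrt M/(\sqrt M-1)$ is less than $\kappa_M$.

Suppose next that $\tau<1/(\sqrt M+1)$. Put $w_F=1-\tau+\tau F$. Comparing coefficients of $z$
verifies the identity
\[
\frac{z-F}{w_F}=(z-1)+\frac{1-F}{w_F}\,w .
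\]
Square it, divide by $w$, and average. The cross term vanishes since $\av{z-1}=0$. As
$w_F\ge1-\tau$, we obtain
\[
\chi_\tau\le\frac1{(1-\tau)^2}\Big\langle\frac{(z-F)^2}{w}\Big\rangle .
\]
Let $g=\sqrt z\in[0,\sqrt M]$. Then $(z-F)^2\le(g-\sqrt F)^2(g+1)^2$ and
$\av{(g-\sqrt F)^2}=1-F$. The function $(g+1)^2/(1-\tau+\tau g^2)$ increases for
$0\le g\le(1-\tau)/\tau$, and $(1-\tau)/\tau>\sqrt M$. We may therefore bound it by its value at
$g=\sqrt M$, which gives
\[
\chi_\tau\le\frac{(\sqrt M+1)^2\,(1-F)}{(1-\tau)^2\,[1+\tau(M-1)]}
=\frac{(\sqrt M+1)^2}{(M-1)(1-\tau)}\,\chi_\tau^0(1-F)\le\kappa_M\chi_\tau^0(1-F).
\]
This completes the proofs of Lemma 2 and Theorem 2. \hfill$\square$

\medskip
For $m\ge2$, (\ref{ur}) and (\ref{lsi}) with $\eta=1/M$ also give an entropic uncertainty
relation. For every $t$ and every state,
\begin{equation}\label{eur}
\frac1t\sum_{j=1}^tH(P_j)\ge\Big(1-\frac1t\Big)m-O\Big(\frac{m\,2^{-m}}t\Big).
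\end{equation}
This is the maximally strong relation of [5] up to an exponentially small term. The constant loss
found in [11] for random bases thus disappears when the projections have sufficiently high rank.

\subsection*{IIIB. Composition Security Under $\delta_E$}

\noindent\textbf{Theorem 3:}
\textit{The key (\ref{keys}) satisfies
\begin{equation}\label{dup}
\delta_E^*\le\sqrt{1+\eta}\;\,2^{-s/2}\,\frac{p_1-2^{-m}}{1-2^{-m}} .
\end{equation}
Every key satisfies
\begin{equation}\label{dlow}
p_1\le2^{-m}+2^{1+s/2}\,\delta_E .
\end{equation}
Every key with $p_1=1$ satisfies}
\begin{equation}\label{dstar}
\delta_E^*\ge\big(1-2^{1-m/4}\big)\,2^{-s/2}.
\end{equation}

Equations (\ref{dup}) and (\ref{dstar}) give (\ref{maind}).

To prove (\ref{dup}), use (\ref{cpd}), the standard bound $\delta(P,U_M)\le\sqrt{1-F(P)}$, the
concavity of the square root, and (\ref{ur}):
\[
\delta\big(p(K|y),U\big)=\frac\theta t\sum_j\delta(P_j,U_M)
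\le\theta\Big(\frac1t\sum_j[1-F(P_j)]\Big)^{1/2}\le\theta\sqrt{\frac{1+\eta}t}.
\]

The bound (\ref{dlow}) follows from a random sign argument, of the kind used for quantum-proof
extractors in [21]. Put $\Delta_k=\sigma_k-\rho/N$, and put $\Delta_S=\sum_{k\in S}\Delta_k$ for a
set $S$ of key values. Then $\delta_E=\max\sum_S\Tr\Gamma_S\Delta_S$, the maximum being over
measurements indexed by such sets. By the duality for optimal detection [22], $\delta_E$ is the
infimum of $\Tr Y$ over positive definite $Y$ with $Y\ge\Delta_S$ for all $S$.

For such a $Y$ let $B_k=Y^{-1/2}\Delta_kY^{-1/2}$. Since $\sum_kB_k=0$, every signed sum
$\sum_k\pm B_k$ lies between $-2$ and $2$. Averaging its square over the signs gives
$\sum_kB_k^2\le4$. For optimal measurements $R$, the Cauchy--Schwarz inequality and
$R_k^2\le R_k$ now give
\[
p_1-\frac1M=\sum_k\Tr\big(Y^{1/2}R_kY^{1/2}B_k\big)
\le\Big(\sum_k\Tr YR_k^2\Big)^{1/2}\Big(\sum_k\Tr YB_k^2\Big)^{1/2}\le2\sqrt t\;\Tr Y ,
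\]
which is (\ref{dlow}).

This argument loses a factor of two, because it bounds the edge of a spectrum by its standard
deviation. The next lemma recovers that factor. It is analogous to the Alon--Boppana bound for
graphs [23], and its proof uses the leave-one-out resolvent method of random matrix theory. It
holds in every dimension and makes no genericity assumption.

\medskip\noindent\textbf{Lemma 3:}
\textit{Let $A_1,\dots,A_N\ge0$ act on $\mathbb C^\nu$, where $N=tM$. Suppose that
$\sum_kA_k=t$ and $\sum_k\mathrm{rank}\,A_k\le t\nu$. Then for some $\xi\in\{0,1\}^N$ the operator
\[
Z(\xi)=\sum_k\xi_k\Big(A_k-\frac1M\Big)
\]
has an eigenvalue at least $(1-2M^{-1/4})\sqrt t$.}

\medskip
For the proof, let $\lambda_*\ge0$ be the largest eigenvalue among all the $Z(\xi)$, and let
$\beta=M^{-1/4}$. We may assume $\beta\le1/2$, as the claim is otherwise trivial. Put
\[
\lambda=\lambda_*+\beta\sqrt t,\qquad G=(\lambda-Z(\xi))^{-1},\qquad\text{so that}\qquad
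0<G\le\frac1{\beta\sqrt t}.
\]
If $\lambda\ge\sqrt t$ we are done, so assume $\lambda<\sqrt t$. Let the $\xi_k$ be independent,
each equal to $1$ with probability $\alpha=(1-t^{-1/2})/2$.

Fix $k$ and all the other coordinates of $\xi$. Write $A=A_k$, and let $G_0$ and $G_1$ be the
values of $G$ at $\xi_k=0$ and $\xi_k=1$. We can define $\tilde G$ by
\[
\tilde G^{-1}=G_0^{-1}+\frac1M=G_1^{-1}+A .
\]
The first expression gives
\begin{equation}\label{Gt}
\tilde G\ge G_0-\frac{G_0^2}M\ge G_0-\frac{\beta^2}t .
\end{equation}
The second gives $A^{1/2}\tilde GA^{1/2}=T(1+T)^{-1}$, where $T=A^{1/2}G_1A^{1/2}$ has the same
rank as $A$.

For $z>0$ and real $a,b$, the Cauchy--Schwarz inequality gives $(a+b)^2z/(1+z)\le a^2z+b^2$. Apply
this to the nonzero eigenvalues of $T$, with $a=\alpha$ and $b=1-2\alpha=t^{-1/2}$. Together with
(\ref{Gt}) it yields
\[
(1-\alpha)^2\,\Tr AG_0\le\alpha^2\,\Tr AG_1+\frac{\mathrm{rank}\,A+\beta^2\,\Tr A}t .
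\]
The average of $(\xi_k-1+\alpha)\Tr AG$ over $\xi_k$ is
$\alpha^2\Tr AG_1-(1-\alpha)^2\Tr AG_0$. Average also over the other coordinates, sum over $k$,
and divide by $\nu$. With $\varphi=\nu^{-1}\Tr$, the two hypotheses of the lemma give
\begin{equation}\label{cavity}
\EE\,\varphi\Big(\Big[\sum_k\xi_kA_k-(1-\alpha)t\Big]G\Big)\ge-1-\beta^2 .
\end{equation}

Let $\varrho=M^{-1}\sum_k\xi_k-\alpha t$. The bracket in (\ref{cavity}) equals
$Z+\varrho-\sqrt t$, and $ZG=\lambda G-1$. Hence (\ref{cavity}) becomes
\[
(\sqrt t-\lambda)\,\EE\,\varphi(G)\le\beta^2+\EE[\varrho\,\varphi(G)].
\]
The variable $\varrho$ has mean zero and variance at most $t/(4M)$. Its positive part therefore has
mean at most $\beta^2\sqrt t/4$, and so $\EE[\varrho\,\varphi(G)]\le\beta/4$. Since $\EE Z=0$,
Jensen's inequality gives $\EE\,\varphi(G)\ge1/\lambda>1/\sqrt t$. We conclude that
$1-\lambda/\sqrt t\le\beta^2+\beta/4$. Thus
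\[
\frac{\lambda_*}{\sqrt t}\ge1-\frac{5\beta}4-\beta^2\ge1-2\beta ,
\]
which proves the lemma.

To deduce (\ref{dstar}), let $p_1=1$ and $A_k=t\rho^{-1/2}\sigma_k\rho^{-1/2}$. For each $j$ the
operators $\sigma_{j,x}$ are perfectly distinguishable and so have mutually orthogonal supports.
The hypotheses of Lemma 3 therefore hold. Take the $\xi$ and a unit eigenvector $\psi$ that it
provides. A small multiple of $\rho^{-1/2}|\psi\rangle\langle\psi|\rho^{-1/2}$ is an element
$\Gamma_y$ of a measurement, and its CPD is $p(k|y)=\langle\psi|A_k|\psi\rangle/t$. Hence
\[
\delta_E^*\ge\sum_k\xi_k\Big[p(k|y)-\frac1N\Big]=\frac{\langle\psi|Z(\xi)|\psi\rangle}t
\ge\frac{1-2M^{-1/4}}{\sqrt t}.
\]
This completes the proof of Theorem 3. \hfill$\square$

\medskip
Lemma 3 also applies with $A_k=Q_{j,x}$ for any $t$ projective measurements with $M$ outcomes.
Together with Theorem 1, it identifies the best constant in the metric uncertainty relations of
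[8,9]:
\begin{equation}\label{metric}
\frac{1-2M^{-1/4}}{\sqrt t}\ \le\ \inf_Q\,\max_\omega\,\frac1t\sum_{j=1}^t\delta(P_j,U_M)
\ \le\ \frac1{\sqrt t}.
\end{equation}
The infimum is over projective measurements in all finite dimensions.

\subsection*{IIIC. The Criterion $d$}

The criterion $d=\frac12\|\rho_{KE}-\rho_U\otimes\rho\|_1$ of [24] compares the joint state of key
and probe with that of a uniform key independent of the probe. In [1] it was held to have no
clear operational significance, but for PKL its significance is in fact known. Reading $J$,
measuring the probe accordingly, and comparing the result with $X$ is one measurement on the
joint state. It succeeds with probability $2^{-m}$ on $\rho_U\otimes\rho$. Therefore
\begin{equation}\label{dcrit}
p_1\le2^{-m}+d\qquad\text{for every }s .
\end{equation}
This is the standard argument; see [25].

The three criteria thus differ in how they degrade when the key is partly known. Each known bit
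can multiply the effective value of $I_E$ by $2$ and that of $\delta_E$ by $\sqrt2$, while the
guarantee from $d$ is unaffected. The keys (\ref{keys}) with $p=1$ have $d\ge1-2^{-m}$, so a
security proof based on $d$ excludes them.

\section*{IV. Actual Quantitative Guarantee}

For a given criterion on an $n$-bit key, let $s_{\min}$ be the least $s<n$ for which some key meets
the criterion and has $p_1=1$. The worst-case fraction of bits determined from the rest is then
$f=1-s_{\min}/n$.

\medskip\noindent\textbf{Theorem 4:}
\textit{If $2\le l\le n/2$, the criterion $I_E/n\le2^{-l}$ has $s_{\min}=l$. If $l\ge1$ and
$n\ge2l+11$, the criterion $\delta_E^*\le2^{-l}$ has $2l\le s_{\min}\le2l+1$, and the criterion
$\delta_E\le2^{-l}$ has $2l-2\le s_{\min}\le2l+1$.}

\medskip
For $s=l$ we have $m\ge2$ and $c_M<m+2\le n$. So (\ref{Iup1}) with small $\eta$ gives a key with
$I_E\le n2^{-l}$. For $s\le l-1$, (\ref{Ilow}) gives $I_E\ge(n-l+1)2^{1-l}>n2^{-l}$. This proves the
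first claim.

For $s=2l+1$, (\ref{dup}) gives a key with $\delta_E\le\delta_E^*\le2^{-l}$. For $s\le2l-1$ we have
$m\ge12$, and (\ref{dstar}) gives $\delta_E^*\ge\frac34\sqrt2\,2^{-l}>2^{-l}$. For $s\le2l-3$,
(\ref{dlow}) with $\delta_E\le2^{-l}$ gives $p_1\le2^{-m}+2^{-1/2}<1$. \hfill$\square$

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
Criterion & $I_E/n\le2^{-l}$ & $\delta_E^*\le2^{-l}$ & $\delta_E\le2^{-l}$ & $d\le2^{-l}$\\
\hline
$f$, no quantum memory [1] & $\sim2^{-l}$ & $0$ & $0$ & $0$\\
\hline
$s_{\min}$, with quantum memory & $l$ & $2l$ or $2l+1$ & $2l-2$ to $2l+1$ & none\\
\hline
$f$, with quantum memory & $1-l/n$ & $1-s_{\min}/n$ & $1-s_{\min}/n$ & $0$\\
\hline
\end{tabular}
\caption{Worst-case partial key leakage for $l\ge2$, in the ranges of Theorem 4. The last column
follows from (\ref{dcrit}).}
\end{table}

Table I completes the quantum memory row of the table in [1]. Consider the example used there,
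with $n=1000$ and $I_E/n\le2^{-10}$. Ten known bits can expose the other $990$ with certainty, and
nine never can. The worst-case leak is exactly $99\%$. Below the threshold, (\ref{Ilow}) and
$\Phi(p)\ge pm-1$ give
\[
p_1\le\frac{2^sI_E+1}{m},
\]
so nine known bits allow a success probability of at most $501/991$. Under
$\delta_E^*\le2^{-17}$, the same key length can be exposed by $35$ known bits and cannot be exposed
by $33$.

The guarantees (\ref{Ilow}) and (\ref{dlow}) hold for any fixed choice of the known positions. The
keys (\ref{keys}) are built for one such choice, for example the positions of a message header.
They show what a criterion fails to exclude. We do not claim that they arise in a particular
protocol.

\section*{V. Conclusion and Outlook}

Under a mutual information criterion, quantum memory can be worth as much to Eve as guessing the
leaked bits in advance would suggest, at every success probability and up to an exponentially
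small relative error. Under a statistical distance criterion imposed on each outcome, the least
distance compatible with full exposure is $2^{-s/2}$ to leading order. Both statements come from
the uncertainty relation (\ref{ur}), whose constant does not depend on the number of
measurements. Three questions are not settled here.
\begin{enumerate}
\item[(i)] We do not know whether equality in (\ref{guess}) is possible for all finite $m\ge2$ and
$s\ge2$. The remaining relative gap is less than $2/(2^m-2)$.
\item[(ii)] For the averaged distance $\delta_E$, and for $\delta_E^*$ when $p_1<1$, a factor of
about two remains between (\ref{dup}) and (\ref{dlow}). Lemma 3 produces one informative outcome.
Closing the gap for $\delta_E$ would require a complete measurement made of such outcomes.
\item[(iii)] The measurements of Theorem 1 are random, and we give no efficient circuits for them.
The efficient schemes of [8] need more known bits than Theorem 4 does.
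\end{enumerate}

\end{document}
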